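\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\title{On a problem of Littlewood about sums of two pseudo-squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is an increasing sequence of integers $s_j=j^2+O((\log j)^{\theta})$ whose pairwise sums have positive lower density if and only if $\theta\geq\log 2$. This gives the optimal answer to a question of Littlewood, improving on the exponent $\theta=1$ obtained by Atkin in 1965. We also determine, for perturbations of every size, the order of magnitude of the largest possible number of distinct sums.
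\end{abstract}

\section{Introduction}

For a strictly increasing sequence $s=(s_j)_{j\geq1}$ of positive integers, consider the set of its pairwise sums
$$T(s):=\{s_i+s_j \mid i,j\geq 1\},$$
and let $T(s,x)$ be the number of elements of $T(s)$ not exceeding $x$. When $s_j=j^2$, the number of pairs with sum at most $x$ has order $x$. The sums coincide so often, however, that $T(s,x)$ has order only $x/\sqrt{\log x}$, as Landau \cite{landau} showed. Littlewood asked whether one gets a set of positive density after replacing the squares by suitable nearby integers, or \emph{pseudo-squares} (see \cite{atkin}). The quantitative form of his question is the following.

\begin{problem}\label{problem}
For which non-decreasing functions $H\colon[1,\infty)\to[1,\infty)$ is there a strictly increasing sequence $s$ of positive integers such that $|s_j-j^2|\leq H(j)$ for all $j$ and $T(s)$ has positive lower density?
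\end{problem}

Landau's theorem rules out $H(t)=o(\sqrt{\log t})$, because each sum of two squares gives rise to only $O(H)$ elements of $T(s)$. In the other direction, the random sequences of Erd\H{o}s and R\'enyi \cite{erdos-renyi} grow quadratically and have sumsets of positive density, but they stray from the squares by a power of $j$. Atkin \cite{atkin} proved that one can have $s_j=j^2+O(\log j)$, and Balasubramanian and Ramana \cite{br} later gave an elementary proof of his theorem. To our knowledge, Atkin's bound has not been improved.

The truth lies strictly between these two bounds. Our main result solves Problem \ref{problem} completely.

\begin{theorem}\label{main}
Let $H\colon[1,\infty)\to[1,\infty)$ be non-decreasing. A sequence as in Problem \ref{problem} exists if and only if there is a constant $C\geq0$ such that
\begin{equation}\label{criterion}
H(t)\geq(\log t)^{\log2}\exp\bigl(-C\sqrt{\log\log t}\bigr)\quad\text{for all sufficiently large }t.
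\end{equation}
In particular, $s_j=j^2+O((\log j)^\theta)$ is possible exactly when $\theta\geq\log2=0.693\ldots$.
\end{theorem}

This follows from estimates valid for perturbations of any size. For $x\geq3$ and $h\geq1$, let $Z$ be a Poisson random variable with mean $\log\log x$, and put
$$\delta(x,h):=\E\min\bigl(1,h2^{-Z}\bigr)=\frac1{\log x}\sum_{k\geq0}\min(2^k,h)\frac{(\frac12\log\log x)^k}{k!}.$$
Informally, if a pair $(i,j)$ with $i^2+j^2\leq x$ is picked at random, then $i^2+j^2$ has about $2^Z$ representations as a sum of two squares, and a perturbation of size $h$ can separate only $O(h)$ of them. The next theorem says that a random perturbation loses no more than this.

\begin{theorem}\label{random}
There is an absolute constant $c>0$ with the following property. Let $H$ be non-decreasing with $1\leq H(t)\leq t$. Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent, where $\varepsilon_j$ is uniform on $\{0,1,\ldots,\lfloor H(N)\rfloor\}$ whenever $N\leq j<2N$ and $N$ is a power of two. Put $s_j=j^2+\varepsilon_j$. Then almost surely
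$$T(s,x)\geq c\,x\,\delta\bigl(x,H(\sqrt x/5)\bigr)\quad\text{for all sufficiently large }x.$$
\end{theorem}

No other perturbation does better by more than a constant factor. Let $M(x,h)$ be the maximum of $T(s,x)$ over all strictly increasing sequences of positive integers with $|s_j-j^2|\leq h$ for $j\leq2\sqrt x$.

\begin{theorem}\label{order}
Uniformly for sufficiently large $x$ and all $h\geq1$, we have $M(x,h)\asymp x\,\delta(x,h)$.
\end{theorem}

Our approach is the one used by Beker \cite{beker} to solve a problem of Erd\H{o}s and Graham on consecutive sums. He perturbs a quadratic sequence at random, bounds the expected additive energy by means of linear Diophantine equations and a sum over greatest common divisors, and concludes by the Cauchy--Schwarz inequality. In our setting this argument, applied to all pairs, cannot get past Atkin's bound:

\begin{proposition}\label{barrier}
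Let $x$ be large and $h\geq1$, and suppose that $|s_j-j^2|\leq h$ for $j\leq\sqrt x$. Then the equation $s_i+s_j=s_k+s_l$ has $\gg x(\log x)/h$ solutions with $i,j,k,l\leq\sqrt x$.
\end{proposition}

We therefore measure the energy only along a graph of pairs, fixed in advance, which contains at most $h$ points of each circle $i^2+j^2=n$. The number-theoretic ingredients are classical. Discarding integers with too many representations before applying Cauchy--Schwarz, and splitting off a large prime factor, are familiar from the multiplication table problem (see \cite{ford}). Second moments with damped weights were used by Hooley \cite{hooley} to study gaps between sums of two squares. The proof of Lemma \ref{truncated} adapts a standard argument for multiplicative functions \cite[Chapter 0]{hall-tenenbaum}.

The three theorems are proved in Section 2. Section 3 contains some consequences, the proof of Proposition \ref{barrier} and a few open questions.

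\medskip
\noindent\textbf{Notation.} We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\ll g\ll f$. In particular, implied constants never depend on $h$ or $H$. The letters $p,p'$ denote primes. The functions $\omega$, $\Omega$, $\tau$ and $\varphi$ have their usual meanings, $\kappa(n):=(n/\varphi(n))^2$, and $\Phi$ is the standard normal distribution function. We write $\cQ$ for the set of squarefree positive integers all of whose prime factors are $1\pmod 4$.

Finally, $r(n)$ is the number of pairs $i\geq1$, $j\geq0$ with $i^2+j^2=n$. Recall that $r$ is multiplicative, that $r(n)\leq\tau(n)$, that $r(n)=2^{\omega(n)}$ for $n\in\cQ$, and that $r(n)=0$ if some prime $p\equiv3\pmod4$ divides $n$ to an odd power.

\section{Proof of Theorems \ref{main}, \ref{random} and \ref{order}}

Given a finite non-empty set $\cG$ of pairs of positive integers, define the \emph{additive energy of $s$ along $\cG$} by
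$$E(s,\cG):=\bigl|\{((i,j),(i',j'))\in\cG^2 \mid s_i+s_j=s_{i'}+s_{j'}\}\bigr|.$$
Let $X(s,\cG)$ be the number of distinct sums $s_i+s_j$ with $(i,j)\in\cG$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
X(s,\cG)\geq\frac{|\cG|^2}{E(s,\cG)}.
\end{equation}
Our lower bounds thus come down to finding a large $\cG$ along which the energy is $O(|\cG|)$.

\begin{theorem}\label{energy}
Let $H$ and $s$ be as in Theorem \ref{random}. Let $N$ be a power of two exceeding a suitable absolute constant, and put $h=\lfloor H(N)\rfloor$. There is a deterministic set $\cG$ of pairs $(i,j)$ with $1\leq i<j$ and $i^2+j^2<4N^2$ such that
$$|\cG|\asymp N^2\delta(N,h)\qquad\text{and}\qquad\E\,E(s,\cG)\ll N^2\delta(N,h).$$
\end{theorem}

We begin with some properties of $\delta$. For fixed $h\geq1$, write
$$f(k):=\min(2^k,h),\qquad F(t):=\sum_{k\geq0}f(k)\frac{t^k}{k!},\qquad w(m):=f(\omega(m)),$$
so that $\delta(x,h)\log x=F(\frac12\log\log x)$. Since $1\leq f(k)\leq f(k+1)\leq2f(k)$, we have $0\leq F'\leq 2F$ on $[0,\infty)$. Hence changing $t\geq0$ by $O(1)$ changes $F(t)$ by a bounded factor. It follows that
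\begin{equation}\label{stable}
\frac1{\log x}\leq\delta(x,h)\leq1,\qquad\text{and}\qquad\delta(x,h)\asymp\delta(y,h)\ \text{ whenever }\log x\asymp\log y.
\end{equation}
Also, $\delta(x,h)$ is non-decreasing in $h$, and $\delta(x,2h)\leq2\delta(x,h)$.

\begin{lemma}\label{harmonic}
For sufficiently large $y$ and all $h\geq1$,
$$\sum_{\substack{m\in\cQ\\ m\leq y}}\frac{w(m)}m\asymp\sum_{\substack{m\in\cQ\\ m\leq y}}\frac{w(m)\kappa(m)}m\asymp\delta(y,h)\log y.$$
\end{lemma}

\begin{proof}
As $\kappa\geq1$, it suffices to bound the second sum from above and the first from below. By Mertens' theorem for arithmetic progressions, the sum of $\kappa(p)/p$ over primes $p\leq y$ with $p\equiv1\pmod4$ is $t_0=\frac12\log\log y+O(1)$. The integers $m$ with $\omega(m)=k$ contribute at most $f(k)t_0^k/k!$ to the second sum. That sum is therefore at most $F(t_0)\ll\delta(y,h)\log y$.

For the lower bound, let $\Pi$ be the product of the primes $p\leq y^{1/5}$ with $p\equiv1\pmod4$, and put
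$$t_1:=\sum_{p\mid\Pi}\frac1p=\tfrac12\log\log y+O(1),\qquad G:=\sum_{m\mid\Pi}\frac{w(m)}m.$$
By the multinomial theorem, $F(t_1)\leq\sum_n f(\Omega(n))/n$, where $n$ runs over the integers composed of primes dividing $\Pi$. Writing $n=mv^2$ with $m\mid\Pi$, we have $f(\Omega(n))\leq4^{\Omega(v)}w(m)$. Thus
$$F(t_1)\leq G\prod_{p\geq5}\Bigl(1-\frac4{p^2}\Bigr)^{-1}\ll G.$$
Moreover, since $w(mp)\leq2w(m)$,
$$\sum_{m\mid\Pi}\frac{w(m)}m\log m\leq2G\sum_{p\mid\Pi}\frac{\log p}p\leq\frac12G\log y$$
for large $y$. So the terms with $m>y$ make up at most half of $G$. The remaining terms have sum at least $G/2\gg F(t_1)\gg\delta(y,h)\log y$.
\end{proof}

We also need the standard upper bound sieve for two linear forms. It follows from \cite[Theorem 2.2]{halberstam-richert} on removing two residue classes modulo each odd prime $p\leq\sqrt Y$ that does not divide $D$.

\begin{lemma}\label{sieve}
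Let $a_1,a_2\geq1$ and $b_1,b_2$ be integers with $D:=a_1a_2|a_1b_2-a_2b_1|\neq0$, and let $Y\geq2$. Any interval of length $Y$ contains $O(\kappa(D)Y/(\log Y)^2)$ integers $t$ for which $a_1t+b_1$ and $a_2t+b_2$ are both prime.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{energy}]
Note first that $0\leq\varepsilon_j\leq j$, so $s$ is always strictly increasing. Put $y=N^{1/4}$ and $\delta=\delta(N,h)$, and consider the integers
\begin{equation}\label{mp}
n=mp,\qquad m\in\cQ,\quad m\leq y,\quad p\equiv1\ (\mathrm{mod}\ 4),\quad 2N^2\leq n<4N^2.
\end{equation}
Here $p>y$, so $n$ determines $m$ and $p$, and $n\in\cQ$. Since $n$ is odd and not a square, it has exactly $r(n)/2=2^{\omega(m)}$ representations $n=i^2+j^2$ with $1\leq i<j$. Choose any $w(m)$ of them, and let $\cG$ consist of all the chosen pairs, as $n$ ranges over (\ref{mp}). Every $(i,j)\in\cG$ has $N<j<2N$.

Let $W(n)$ be the number of pairs in $\cG$ with $i^2+j^2=n$, so that $W(n)\leq h$. By the prime number theorem for arithmetic progressions, Lemma \ref{harmonic} and (\ref{stable}),
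$$|\cG|=\sum_nW(n)\asymp\frac{N^2}{\log N}\sum_{\substack{m\in\cQ\\ m\leq y}}\frac{w(m)}m\asymp N^2\delta.$$

Now take distinct pairs $(i,j),(i',j')\in\cG$ and consider the event $s_i+s_j=s_{i'}+s_{j'}$. If $j=j'$, it is impossible, because $s_i\neq s_{i'}$. If, say, $j>j'$, then $\varepsilon_j$ occurs exactly once in the equation. It is uniform on $h+1$ values and independent of the other variables, so the event has probability at most $1/h$. Finally, all four perturbations lie in $[0,h]$, so the event requires $i^2+j^2$ and $i'^2+j'^2$ to differ by at most $2h$. Consequently
\begin{equation}\label{expand}
\E\,E(s,\cG)\leq|\cG|+\frac1h\sum_nW(n)^2+\frac1h\sum_{0<|d|\leq2h}\sum_nW(n)W(n+d).
\end{equation}
The middle term is at most $|\cG|$, since $W(n)\leq h$. This is the reason for the truncation.

It remains to treat the last term. We have
\begin{equation}\label{correlation}
\sum_{0<|d|\leq2h}\sum_nW(n)W(n+d)\leq\sum_{\substack{m,m'\in\cQ\\ m,m'\leq y}}w(m)w(m')\sum_{0<|d|\leq2h}R(m,m',d),
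\end{equation}
where $R(m,m',d)$ counts the pairs of primes $p,p'$ with
\begin{equation}\label{linear}
m'p'-mp=d,\qquad mp<4N^2.
\end{equation}
Fix $m,m'$ and put $q=\gcd(m,m')$. There are no solutions unless $d=qe$ for some integer $e$. In that case the integer solutions of the equation in (\ref{linear}) are
$$p=b_1+\frac{m'}qt,\qquad p'=b_2+\frac mqt\qquad(t\in\mathbb Z),$$
where $b_1,b_2$ are fixed integers with $m'b_2-mb_1=d$. The condition $0<mp<4N^2$ confines $t$ to an interval of length $Y=4N^2q/(mm')\geq N$. In the notation of Lemma \ref{sieve}, $D=(m/q)(m'/q)|e|$, so $\kappa(D)\leq\kappa(m)\kappa(m')\kappa(|e|)$. Hence
$$R(m,m',qe)\ll\frac{N^2}{(\log N)^2}\cdot\frac{\kappa(m)\kappa(m')}{mm'}\cdot q\,\kappa(|e|).$$
The function $\kappa$ is bounded on average, so the sum of $\kappa(|e|)$ over $0<|e|\leq2h/q$ is $O(h/q)$. The factor $q$ therefore cancels, and by Lemma \ref{harmonic} the right-hand side of (\ref{correlation}) is
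$$\ll\frac{hN^2}{(\log N)^2}\Biggl(\sum_{\substack{m\in\cQ\\ m\leq y}}\frac{w(m)\kappa(m)}m\Biggr)^2\ll hN^2\delta^2.$$
Substituting into (\ref{expand}) gives $\E\,E(s,\cG)\ll N^2\delta+N^2\delta^2\ll N^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
For each large power of two $N$, let $h$ and $\cG$ be as in Theorem \ref{energy}, and put $X_N=X(s,\cG)$. By (\ref{cs}) and Jensen's inequality,
\begin{equation}\label{mean}
\E X_N\geq\frac{|\cG|^2}{\E\,E(s,\cG)}\gg N^2\delta(N,h)\geq\frac{N^2}{\log N}.
\end{equation}
The variable $X_N$ depends only on $\varepsilon_1,\ldots,\varepsilon_{2N-1}$. Each index lies in at most $2N$ pairs of $\cG$, so changing one $\varepsilon_j$ changes $X_N$ by at most $2N$.

McDiarmid's inequality \cite{mcdiarmid} states that if a function of $k$ independent variables changes by at most $b$ when any one of them is changed, then it falls $u$ or more below its mean with probability at most $\exp(-2u^2/(kb^2))$. Therefore
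$$\PP\bigl(X_N\leq\tfrac12\E X_N\bigr)\leq\exp\bigl(-c'N/(\log N)^2\bigr)$$
for an absolute constant $c'>0$. By the Borel--Cantelli lemma, almost surely $X_N>\frac12\E X_N$ for all large $N$.

Given a large $x$, choose the power of two $N$ with $6N^2\leq x<24N^2$. The sums counted by $X_N$ are at most $4N^2+2h\leq x$, so $T(s,x)\geq X_N$. Also $N\geq\sqrt x/5$, whence $2h\geq H(\sqrt x/5)$. The theorem now follows from (\ref{mean}) and (\ref{stable}).
\end{proof}

The matching upper bound rests on the following estimate.

\begin{lemma}\label{truncated}
For sufficiently large $x$ and all $h\geq1$, we have $\sum_{n\leq x}\min(r(n),h)\ll x\,\delta(x,h)$.
\end{lemma}

\begin{proof}
Throughout, $m$ ranges over $\cQ$. Let $1\leq y\leq x$. Using $w(mp)\leq2w(m)$ and Chebyshev's estimate, we find that
$$\sum_{m\leq y}w(m)\log m\leq2\sum_{m\leq y}w(m)\sum_{p\leq y/m}\log p\ll y\sum_{m\leq y}\frac{w(m)}m.$$
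The same bound holds for $\sum_{m\leq y}w(m)\log(2y/m)$, since $\log(2y/m)\leq2y/m$. Adding the two estimates and applying Lemma \ref{harmonic} gives
\begin{equation}\label{squarefree}
\sum_{m\leq y}w(m)\ll\frac y{\log2y}\,\delta(x,h)\log x.
\end{equation}

Suppose that $r(n)>0$. Write $n=mv$, where $m$ is the product of the primes $p\equiv1\pmod4$ that divide $n$ exactly once. Then $v$ belongs to the set $V$ of positive integers that are divisible by the square of each of their odd prime factors. Moreover, $r(n)\leq2^{\omega(m)}\tau(v)$, so $\min(r(n),h)\leq\tau(v)w(m)$. We apply (\ref{squarefree}) with $y=x/v$ and use $\log x\ll v^{1/3}\log(2x/v)$ to obtain
$$\sum_{n\leq x}\min(r(n),h)\leq\sum_{\substack{v\in V\\ v\leq x}}\tau(v)\sum_{m\leq x/v}w(m)\ll x\,\delta(x,h)\sum_{v\in V}\frac{\tau(v)}{v^{2/3}}.$$
The last series converges, since its Euler factor at an odd prime $p$ is $1+O(p^{-4/3})$.
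\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Since $\E2^Z=\log x$, Markov's inequality shows that $\delta(x,h)\geq\frac12$ when $h\geq2\log x$. As $M(x,h)$ is non-decreasing in $h$ and at most $x$, we may assume that $h\leq2\log x$.

For the lower bound, take $H(t)=\min(t,h)$ and choose the power of two $N$ with $6N^2\leq x<24N^2$. Then $H(N)=h$, and by (\ref{mean}) some outcome satisfies $T(s,x)\geq X_N\gg x\,\delta(x,h)$.

For the upper bound, let $s$ be any sequence allowed in the definition of $M(x,h)$. Its term with index $\lfloor2\sqrt x\rfloor$ exceeds $x$. Hence $s_i+s_j\leq x$ implies $i,j\leq2\sqrt x$, and so $n=i^2+j^2\leq8x$. A given $n$ arises from at most $r(n)$ pairs, and the corresponding sums $s_i+s_j$ all lie in $[n-2h,n+2h]$. By Lemma \ref{truncated} and (\ref{stable}),
$$T(s,x)\leq\sum_{n\leq8x}\min(r(n),4h+1)\leq5\sum_{n\leq8x}\min(r(n),h)\ll x\,\delta(x,h).\qedhere$$
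\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $L=\log\log x$ and $\ell=\log h/\log2$. For any $u>0$,
$$\PP(Z\leq\ell)\leq\delta(x,h)\leq\PP(Z\leq\ell+u)+2^{-u}.$$
Taking $u=L^{1/4}$ and using the central limit theorem for the Poisson distribution, we obtain
\begin{equation}\label{gauss}
\delta(x,h)=\Phi\Bigl(\frac{\ell-L}{\sqrt L}\Bigr)+o(1)
\end{equation}
as $x\to\infty$, uniformly in $h\geq1$.

Suppose that (\ref{criterion}) holds. It continues to hold with $\min(H(t),t)$ in place of $H(t)$, so we may assume that $H(t)\leq t$. For $h=H(\sqrt x/5)$ we then have $\ell\geq L-(C/\log2)\sqrt L-O_C(1)$. The random sequence of Theorem \ref{random} is strictly increasing and satisfies $0\leq s_j-j^2\leq H(j)$. By that theorem and (\ref{gauss}), its sumset almost surely has lower density at least $c\,\Phi(-C/\log2)>0$.

Conversely, suppose that (\ref{criterion}) fails for every $C$, and let $s$ satisfy $|s_j-j^2|\leq H(j)$ for all $j$. Fix $C$, and take arbitrarily large $t$ at which the inequality in (\ref{criterion}) is false. For $x=t^2/4$, Theorem \ref{order} and (\ref{gauss}) give
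$$\frac{T(s,x)}x\leq\frac{M(x,H(t))}x\ll\Phi(-C/\log2)+o(1).$$
Letting $C\to\infty$ shows that $T(s)$ has lower density zero.
\end{proof}

\section{Concluding remarks and open problems}

The proof of Theorem \ref{main} describes the transition in more detail. Fix $\lambda\in\mathbb R$, and suppose that
\begin{equation}\label{window}
H(t)=(\log t)^{\log2}\,2^{\lambda\sqrt{\log\log t}}
\end{equation}
for large $t$. Then the supremum of the attainable lower densities lies between two absolute constant multiples of $\Phi(\lambda)$.

Below the threshold, Theorem \ref{order} reveals a second transition. Let $h=(\log x)^{\mu\log2}$ with $\mu\in[0,1]$ fixed. The largest term of the series defining $\delta(x,h)$ has $k\sim\max(\mu,\frac12)\log\log x$, and Stirling's formula gives
$$M(x,h)=\frac{x}{(\log x)^{\gamma(\mu)+o(1)}},\qquad\gamma(\mu)=\begin{cases}\frac12-\mu\log2&\text{if }0\leq\mu\leq\frac12,\\ \mu\log\mu-\mu+1&\text{if }\frac12\leq\mu\leq1.\end{cases}$$
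So the simple upper bound coming from Landau's theorem has the right exponent precisely when $\mu\leq\frac12$.

We next show that passing to a graph of pairs was necessary. By Proposition \ref{barrier}, the full energy can be $O(x)$ only if $h\gg\log x$.

\begin{proof}[Proof of Proposition \ref{barrier}]
For $n\leq x$, there are $r^+(n)\geq r(n)-1$ pairs of positive integers with $i^2+j^2=n$, and the corresponding sums $s_i+s_j$ take at most $5h$ values. By Cauchy--Schwarz, at least $r^+(n)^2/(5h)$ solutions satisfy $i^2+j^2=k^2+l^2=n$. Now sum over $n\leq x$, using $\sum_{n\leq x}r(n)\ll x$ and Ramanujan's estimate $\sum_{n\leq x}r(n)^2\asymp x\log x$ \cite{ramanujan}.
\end{proof}

Our results leave the constants undetermined. Counting unordered pairs shows that $T(s)$ has upper density at most $\pi/8$ whenever $s_j\sim j^2$, and it is not clear how close to this bound a well-chosen perturbation can come.

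\begin{question}
For $H$ as in (\ref{window}), what is the supremum of the lower densities of $T(s)$, as a function of $\lambda$? Is it attained by an independent random perturbation?
\end{question}

For the Erd\H{o}s--Graham problem, Beker \cite{beker} gave explicit examples as well as random ones. It would be good to have the same here.

\begin{question}
Is there a simple explicit sequence $s_j=j^2+O((\log j)^{\log2})$ for which $T(s)$ has positive lower density?
\end{question}

Finally, Littlewood's question makes sense for higher powers, where our argument lacks the necessary information about representation functions.

\begin{question}
For which $\theta$ is there a sequence $s_j=j^3+O(j^\theta)$ whose sums of three terms have positive lower density?
\end{question}

If every $\theta>0$ is admissible, then $x^{1-o(1)}$ integers up to $x$ are sums of three positive cubes. A full answer is therefore likely to be difficult.

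\end{document}
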